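\documentclass[a4paper,11pt]{article}

\usepackage[small]{titlesec}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\nt}{\nabla_{\partial K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{An elementary proof of the multiplicative infinitesimal form\\
of the Pr\'ekopa--Leindler inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armeniakos and Ulivelli recently found an inequality of Cauchy--Schwarz type which couples the Brascamp--Lieb variance inequality on a convex body with the weighted Poincar\'e inequality on its boundary. We obtain it by applying the Brascamp--Lieb inequality to an explicit potential and test function, and letting a parameter tend to infinity. The proof needs no shape derivatives, Legendre transforms, or elliptic equations, and applies directly to $C^2$ boundaries and Lipschitz functions. We include the short classical proof of the Brascamp--Lieb inequality, so that the whole argument rests on calculus.
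\end{abstract}

\section{Introduction}

A well-known consequence of the Pr\'ekopa--Leindler inequality \cite{Leindler,Prekopa} is that, for every convex $\Phi:\R\times\R^n\to\R\cup\{\infty\}$, the function
\begin{equation}\label{eq:marginal}
    t\mapsto \log\int_{\R^n}e^{-\Phi(t,x)}\di x
\end{equation}
is concave. The sign of its second derivative encodes several inequalities of Poincar\'e type, two of which concern us here.

To state them, we fix for the whole paper a function $u\in C^2(\R^n)$ with positive definite Hessian $\nabla^2u$, and set $\di\mu=e^{-u}\di x$. We also fix a convex body $K\subset\R^n$ whose boundary is of class $C^2$, with outer unit normal $\nu_K$ and positive definite second fundamental form $\II$. On $\partial K$, the symbol $\di\mu$ stands for $e^{-u}\di\mathcal H^{n-1}$, the tangential gradient is $\nt$, and $\mathrm H_\mu=\mathrm{tr}(\II)-\langle\nabla u,\nu_K\rangle$ is the weighted mean curvature.

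The first inequality, due to Brascamp and Lieb \cite{BL}, says that
\begin{equation}\tag{BL}
    \langle\varphi,\varphi\rangle_{\rm BL}
    =\int_K\Big(\langle(\nabla^2u)^{-1}\nabla\varphi,\nabla\varphi\rangle-\varphi^2\Big)\di\mu
    +\frac1{\mu(K)}\left(\int_K\varphi\di\mu\right)^2
\end{equation}
is non-negative for every locally Lipschitz $\varphi:\R^n\to\R$. The second, due to Colesanti \cite{Colesanti} without weights and to Kolesnikov and Milman \cite{KM} in general, says that
\begin{equation}\tag{P}
    \langle\rho,\rho\rangle_{\rm P}
    =\int_{\partial K}\Big(\langle\II^{-1}\nt\rho,\nt\rho\rangle-\mathrm H_\mu\rho^2\Big)\di\mu
    +\frac1{\mu(K)}\left(\int_{\partial K}\rho\di\mu\right)^2
\end{equation}
is non-negative for every Lipschitz $\rho:\partial K\to\R$.

\paragraph{The multiplicative inequality.}
Armeniakos and Ulivelli \cite[Theorem 1.1]{AU} discovered that the product of these two quantities controls the interaction term
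\begin{equation}\tag{I}
    \langle\rho,\varphi\rangle_{\rm I}
    =\int_{\partial K}\rho\varphi\di\mu
    -\frac1{\mu(K)}\left(\int_{\partial K}\rho\di\mu\right)\left(\int_K\varphi\di\mu\right).
\end{equation}

\begin{theorem}[Armeniakos--Ulivelli]\label{thm:main}
Let $K$ and $u$ be as above. If $\rho:\partial K\to\R$ is Lipschitz and $\varphi:\R^n\to\R$ is locally Lipschitz, then
\begin{equation}\label{eq:main}
    \langle\rho,\varphi\rangle_{\rm I}^2\leq\langle\rho,\rho\rangle_{\rm P}\,\langle\varphi,\varphi\rangle_{\rm BL}.
\end{equation}
\end{theorem}

The proof in \cite{AU} deforms $K$ through Wulff shapes and $u$ through its Legendre transform. It then constructs a flow realizing the deformation, computes two derivatives of \eqref{eq:marginal} on the moving domain, and removes additional assumptions on the data by approximation.

Another route is offered by the $L_2$ method of Kolesnikov and Milman \cite{KM}, in the mixed geometric and functional form developed by Cordero-Erausquin and Eskenazis \cite{CE}. One solves $\Delta w-\langle\nabla u,\nabla w\rangle=c-\varphi$ in $K$, with Neumann datum $\rho$ and a suitable constant $c$, and completes two squares in the weighted Reilly formula for $w$. The last step is short, but it depends on the Reilly formula and on existence and regularity up to the boundary for the Neumann problem.

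\paragraph{A proof through a boundary layer.}
Our proof neither moves $K$ nor solves an equation. Let $d_K$ be the distance from $K$ and $\pi_K$ the nearest point map onto $K$. We apply the Brascamp--Lieb inequality, on a cube containing $K$, to the potential and test function
\begin{equation}\label{eq:choice}
    V=u+\lambda d_K^3,\qquad f=\varphi+3\lambda d_K^2\,(\rho\circ\pi_K).
\end{equation}
As $\lambda\to\infty$, after one integration by parts in one variable, this gives
\[
    0\leq\langle\rho,\rho\rangle_{\rm P}-2\langle\rho,\varphi\rangle_{\rm I}+\langle\varphi,\varphi\rangle_{\rm BL},
\]
and \eqref{eq:main} follows by homogeneity, as in \cite{AU}. One may think of $\lambda d_K^3$ as a steep wall around $K$. The term added to $\varphi$ is the rate at which this potential drops when the wall is pushed outwards with speed $\rho$. The exponent $3$ is chosen so that $V$ is of class $C^2$.

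Some of the ideas involved have precedents. Replacing a convex domain by a penalizing potential is a standard device; see, for example, Da Prato and Lunardi \cite{DL}. The Brascamp--Lieb inequality is known to be equivalent to the concavity of \eqref{eq:marginal} \cite{BL,CK}. Closest in spirit is the work of Kolesnikov, Livshyts, and Rotem \cite{KLR}, who use polar coordinates to pass between Brascamp--Lieb inequalities for homogeneous potentials and local Brunn--Minkowski inequalities. The contribution of this note is the choice \eqref{eq:choice}, which handles a general weight and produces all three forms at once.

\paragraph{Structure of the paper.}
Section 2 recalls an elementary proof of the Brascamp--Lieb inequality, and can be skipped by a reader who knows that result. Theorem \ref{thm:main} is proved in Section 3.

\section{The Brascamp--Lieb inequality on a cube}

Nothing in this section is new. The one-dimensional estimate and the induction on the dimension go back to \cite{BL}; for the quadratic perturbation in the last step, compare \cite{CK}.

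\begin{lemma}\label{lem:BL}
Let $Q=[-R,R]^n$ and let $V\in C^2(\R^n)$ have positive definite Hessian on $Q$. Write $\E$ and $\Var$ for the mean and variance with respect to the probability measure on $Q$ with density proportional to $e^{-V}$. Then, for every locally Lipschitz $f:\R^n\to\R$,
\[
    \Var(f)\leq\E\,\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle .
\]
\end{lemma}

\begin{proof}
The mollifications of $f$ and their gradients converge boundedly almost everywhere on $Q$, so we may assume that $f$ is smooth.

Suppose first that $n=1$. Let $x_0$ minimize $V$ on $[-R,R]$, and set $G(x)=\int_{x_0}^x(f')^2/V''$. Whether $x_0$ is an interior point or an endpoint, $V'(x_0)G\geq0$ on $[-R,R]$. By the Cauchy--Schwarz inequality,
\[
    (f(x)-f(x_0))^2\leq(V'(x)-V'(x_0))\,G(x)\leq V'(x)G(x).
\]
Integrating by parts and using $G(-R)\leq0\leq G(R)$, we get $\Var(f)\leq\E(V'G)\leq\E(G')$, which is the claim.

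Next, integrating out one variable preserves the positivity of the Hessian. Namely, let $\Phi\in C^2(\R^m\times\R)$ have positive definite Hessian on $\{z_0\}\times[-R,R]$, and consider the $C^2$ function $\Psi(z)=-\log\int_{-R}^Re^{-\Phi(z,r)}\di r$. For $\xi\in\R^m\setminus\{0\}$, the one-dimensional case with potential $\Phi(z_0,\cdot)$ gives
\[
    \partial_\xi^2\Psi(z_0)=\E(\partial_\xi^2\Phi)-\Var(\partial_\xi\Phi)
    \geq\E\left(\partial_\xi^2\Phi-\frac{(\partial_r\partial_\xi\Phi)^2}{\partial_r^2\Phi}\right)>0,
\]
where the mean and variance refer to that potential.

Finally, for general $n$, take a smooth function $b$ such that $b>\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle$ on $Q$. By the Schur complement criterion,
\[
    \Phi(t,x)=V(x)+tf(x)+\tfrac12t^2b(x)
\]
has positive definite Hessian on $\{0\}\times Q$. Integrating out $x_n,\dots,x_1$ in turn, we obtain
\[
    0<-\frac{\mathrm d^2}{\mathrm dt^2}\bigg|_{t=0}\log\int_Qe^{-\Phi(t,x)}\di x=\E(b)-\Var(f).
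\]
It remains to let $b$ tend to $\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle$ uniformly on $Q$.
\end{proof}

\section{The variance inequality along a boundary layer}

We start by recalling normal coordinates outside $K$; see \cite[Section 1.2]{Schneider} for the basic properties of $\pi_K$. The map $(y,s)\mapsto x=y+s\nu_K(y)$ is a $C^1$ bijection from $\partial K\times(0,\infty)$ onto $\R^n\setminus K$, with inverse $(\pi_K,d_K)$. Its differential sends $(\xi,\sigma)\in T_y\partial K\times\R$ to $(\Id+s\II)\xi+\sigma\nu_K$, so it is a diffeomorphism. Inverting the differential, we find
\begin{equation}\label{eq:distance}
    \nabla d_K=\nu_K,\qquad
    \nabla^2d_K=\II(\Id+s\II)^{-1},\qquad
    \nabla(\rho\circ\pi_K)=(\Id+s\II)^{-1}\nt\rho .
\end{equation}
Here the left-hand sides are evaluated at $x$ and the right-hand sides at $y$. The middle operator is extended by zero in the direction $\nu_K$, and the last identity holds wherever the Lipschitz function $\rho$ is differentiable, hence for almost every $y$.

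Fix a cube $Q=[-R,R]^n$ containing $K$ in its interior. The normal ray from $y$ leaves $Q$ at a distance $\ell=\ell(y)$ which lies between two positive constants. Changing variables,
\begin{equation}\label{eq:coordinates}
    \int_{Q\setminus K}g\di\mu=\int_{\partial K}\int_0^{\ell}g(y+s\nu_K)\,J(y,s)\di s\di\mu(y),
\end{equation}
where $J(y,s)=e^{u(y)-u(y+s\nu_K)}\det(\Id+s\II)$. Both $J$ and $\partial_sJ$ are continuous, and
\begin{equation}\label{eq:J}
    J(y,0)=1,\qquad\partial_sJ(y,0)=\mathrm H_\mu(y).
\end{equation}

\medskip

We now build the layer. For $\lambda>0$, set $F(s)=\lambda s^3$ and
\[
    W=F(d_K),\qquad\psi=F'(d_K)\,(\rho\circ\pi_K),\qquad\di\mu_\lambda=e^{-W}\di\mu,
\]
where $\rho$ is extended to a Lipschitz function on $K$ in any way. Both $W$ and $\psi$ vanish on $K$. Since $d_K$ and $\pi_K$ are Lipschitz, $\psi$ is locally Lipschitz. Outside $K$, \eqref{eq:distance} yields
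\begin{equation}\label{eq:derivatives}
\begin{aligned}
    \nabla^2W&=F''(s)\,\nu_K\otimes\nu_K+F'(s)\,\II(\Id+s\II)^{-1},\\
    \nabla\psi&=F''(s)\,\rho\,\nu_K+F'(s)\,(\Id+s\II)^{-1}\nt\rho .
\end{aligned}
\end{equation}
In particular, $\nabla^2W$ is positive definite there. Moreover $W\in C^2(\R^n)$, because $W$, $\nabla W$, and $\nabla^2W$ are $O(d_K^3)$, $O(d_K^2)$, and $O(d_K)$ near $\partial K$.

The following proposition contains the main computation.

\begin{proposition}\label{prop:layer}
Let $g:Q\to\R$ be continuous. Then, as $\lambda\to\infty$,
\begin{align}
    \int_Qg\psi\di\mu_\lambda&\longrightarrow\int_{\partial K}g\rho\di\mu,\label{eq:linear}\\
    \int_{Q\setminus K}\Big(\langle(\nabla^2W)^{-1}\nabla\psi,\nabla\psi\rangle-\psi^2\Big)\di\mu_\lambda
    &\longrightarrow\int_{\partial K}\Big(\langle\II^{-1}\nt\rho,\nt\rho\rangle-\mathrm H_\mu\rho^2\Big)\di\mu.\label{eq:quadratic}
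\end{align}
\end{proposition}

\begin{proof}
The function $k=F'e^{-F}$ is a probability density on $(0,\infty)$. It concentrates at $0$ as $\lambda\to\infty$, since $\int_\delta^\infty k\di s=e^{-\lambda\delta^3}$. Hence, by dominated convergence in $y$,
\begin{equation}\label{eq:delta}
    \int_{\partial K}\int_0^{\ell}G(y,s)\,k(s)\di s\di\mu(y)\longrightarrow\int_{\partial K}G(y,0)\di\mu(y)
\end{equation}
whenever $G$ is measurable, bounded for $0\leq s\leq\ell$, and continuous in $s$. As $\psi e^{-W}=\rho k$ outside $K$, the choice $G=g\rho J$ proves \eqref{eq:linear}.

For \eqref{eq:quadratic}, we invert the normal and tangential blocks of $\nabla^2W$ in \eqref{eq:derivatives} separately. This gives
\[
    \langle(\nabla^2W)^{-1}\nabla\psi,\nabla\psi\rangle=F''\rho^2+F'q,
    \qquad\text{where}\quad q(y,s)=\langle(\II+s\II^2)^{-1}\nt\rho,\nt\rho\rangle .
\]
Now $\psi^2=(F')^2\rho^2$, and $(F''-(F')^2)e^{-F}$ is precisely $k'$. By \eqref{eq:coordinates} and an integration by parts in $s$, with $k(0)=0$, the left-hand side of \eqref{eq:quadratic} equals
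\[
    \int_{\partial K}\int_0^{\ell}(qk+\rho^2k')J\di s\di\mu
    =\int_{\partial K}\int_0^{\ell}(qJ-\rho^2\partial_sJ)\,k\di s\di\mu
    +\int_{\partial K}\rho^2k(\ell)J(y,\ell)\di\mu .
\]
The last integral tends to $0$, because $k(\ell)=3\lambda\ell^2e^{-\lambda\ell^3}\to0$ uniformly in $y$. The claim now follows from \eqref{eq:delta} and \eqref{eq:J}.
\end{proof}

We can now deduce the additive form of the inequality, which is also due to \cite{AU}.

\begin{theorem}\label{thm:additive}
Under the assumptions of Theorem \ref{thm:main},
\begin{equation}\label{eq:additive}
    0\leq\langle\rho,\rho\rangle_{\rm P}-2\langle\rho,\varphi\rangle_{\rm I}+\langle\varphi,\varphi\rangle_{\rm BL}.
\end{equation}
\end{theorem}

\begin{proof}
A positive definite matrix $A$ satisfies $\langle A^{-1}a,a\rangle=\max_{\xi}\{2\langle a,\xi\rangle-\langle A\xi,\xi\rangle\}$. The maximum of a sum is at most the sum of the maxima, so, for positive definite $A$ and $B$,
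\begin{equation}\label{eq:subadditive}
    \langle(A+B)^{-1}(a+b),a+b\rangle\leq\langle A^{-1}a,a\rangle+\langle B^{-1}b,b\rangle .
\end{equation}
Apply Lemma \ref{lem:BL} to $V=u+W$ and $f=\varphi+\psi$. On $K$ we have $V=u$ and $f=\varphi$. On $Q\setminus K$ we use \eqref{eq:subadditive} with $A=\nabla^2u$, $B=\nabla^2W$, $a=\nabla\varphi$, and $b=\nabla\psi$. Expanding $f^2$, we obtain
\begin{align*}
    0\leq{}&\int_Q\Big(\langle(\nabla^2u)^{-1}\nabla\varphi,\nabla\varphi\rangle-\varphi^2\Big)\di\mu_\lambda
    +\int_{Q\setminus K}\Big(\langle(\nabla^2W)^{-1}\nabla\psi,\nabla\psi\rangle-\psi^2\Big)\di\mu_\lambda\\
    &-2\int_Q\varphi\psi\di\mu_\lambda
    +\frac1{\mu_\lambda(Q)}\left(\int_Q\varphi\di\mu_\lambda+\int_Q\psi\di\mu_\lambda\right)^2 .
\end{align*}
Let $\lambda\to\infty$. Since $e^{-W}$ decreases to the characteristic function of $K$, we have $\mu_\lambda(Q)\to\mu(K)$, and the two integrals without $\psi$ converge to the corresponding integrals over $K$. Proposition \ref{prop:layer} gives the limits of the other three. Therefore,
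\begin{align*}
    0\leq{}&\int_K\Big(\langle(\nabla^2u)^{-1}\nabla\varphi,\nabla\varphi\rangle-\varphi^2\Big)\di\mu
    +\int_{\partial K}\Big(\langle\II^{-1}\nt\rho,\nt\rho\rangle-\mathrm H_\mu\rho^2\Big)\di\mu\\
    &-2\int_{\partial K}\varphi\rho\di\mu
    +\frac1{\mu(K)}\left(\int_K\varphi\di\mu+\int_{\partial K}\rho\di\mu\right)^2 .
\end{align*}
Expanding the last square gives \eqref{eq:additive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Replacing $\rho$ with $t\rho$ in \eqref{eq:additive}, we see that the polynomial
\[
    t^2\langle\rho,\rho\rangle_{\rm P}-2t\langle\rho,\varphi\rangle_{\rm I}+\langle\varphi,\varphi\rangle_{\rm BL}
\]
is non-negative on $\R$. If $\langle\rho,\rho\rangle_{\rm P}=0$, this forces $\langle\rho,\varphi\rangle_{\rm I}=0$. Otherwise its discriminant is non-positive. In both cases \eqref{eq:main} holds.
\end{proof}

We close with a remark on equality. For $\theta\in\R^n$, take $\rho=\langle\theta,\nu_K\rangle$ and $\varphi=\langle\theta,\nabla u\rangle$. The test function in \eqref{eq:choice} is then $f=\langle\theta,\nabla V\rangle$, the familiar extremal of the Brascamp--Lieb inequality on $\R^n$, and this pair indeed gives equality in \eqref{eq:main}. To check it, apply the divergence theorem to $e^{-u}\theta$ and $e^{-u}\varphi\theta$ on $K$, and to $e^{-u}\rho\,(\theta-\rho\nu_K)$ on $\partial K$. The result is
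\[
    \langle\rho,\varphi\rangle_{\rm I}=\langle\varphi,\varphi\rangle_{\rm BL}=\langle\rho,\rho\rangle_{\rm P}
    =\int_{\partial K}\rho\varphi\di\mu+\frac1{\mu(K)}\left(\int_{\partial K}\rho\di\mu\right)^2 .
\]

\end{document}
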